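\documentclass[12pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Autgp}[1]{\mathbf{Aut}_{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vect}{Vect}
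\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}

\title{Almost homogeneous curves with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We complete the classification of the pairs $(C,G)$ formed by a curve $C$ over an arbitrary field and a smooth connected algebraic group $G$ acting faithfully with a dense orbit. No assumption is made on the singularities of $C$. The missing cases, those of the forms of $\G_a$ and of $\G_a\rtimes\G_m$ in positive characteristic, are described by explicit finite-dimensional spaces of polynomials. We show that the new curves of genus $g$ have a number of moduli of order exactly $g^2/\log g$, and that their equisingular parameter spaces can be arbitrarily complicated.
\end{abstract}

\section{Introduction}

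When a smooth connected algebraic group acts non-trivially on a curve, it has an open orbit, and this orbit belongs to a short list. To classify almost homogeneous curves is therefore to decide which singularities can be placed at the finitely many remaining points.

\bigskip
Over an algebraically closed field of characteristic zero, this was done by Vladimir Popov in \cite[Ch.~7]{POP}. The projective curves on which the additive group acts non-trivially are very few in that setting. There is one of each genus $g$, obtained from $\PP^1$ by pinching the subscheme of length $g+1$ at infinity onto a point. We call it Popov's curve of genus $g$. Over an imperfect field the additive group has non-trivial forms, whose equations were found by Peter Russell in \cite{RUS}.

Bruno Laurent classified in \cite[Th.~1.1]{LAU} the almost homogeneous curves over an arbitrary field under the assumption that they are seminormal. He removed this assumption for tori, and for all groups in characteristic zero. He left as an open problem the forms of $\G_{a,k}$ and the group $\G_{a,k}\rtimes\G_{m,k}$ in positive characteristic. Later Cesar Hilario and Stefan Schr\"oer gave in \cite[\S4]{HS} a criterion for the action of $\G_{a,k}$ to extend to a \emph{monomial} completion of the affine line. Our objective is to treat all curves.

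\bigskip
We first introduce the parameters. Let $G$ be a form of $\G_{a,k}$. Choose a finite purely inseparable extension $L/k$ and an isomorphism $t:G_L\to\G_{a,L}$, scaled so that the invariant differential $dt$ is defined over $k$. Thus $\OO(G)_L=L[t]$. Choose a basis $1,\beta_1,\ldots,\beta_r$ of $L$ over $k$ and write
\begin{equation}\label{eq_h}
\frac1t=h_0+\beta_1h_1+\cdots+\beta_rh_r,\qquad h_i\in k(G).
\end{equation}
The functions $h_1,\ldots,h_r$ are regular on $G$ (Lemma \ref{lemma_setting}). Let $V_G$ be the smallest subspace of $\OO(G)$ such that the functions $(a,b)\mapsto h_i(a+b)-h_i(a)$ on $G\times G$, for $1\le i\le r$, belong to $V_G\otimes\OO(G)$. For $G=\G_{a,k}$ we take $L=k$, so that $V_G=0$. For a polynomial $f$ we set
$$\delta f=\frac{f(t_1)-f(t_2)}{t_1-t_2}.$$

\begin{definition}\label{def_admissible}
A subspace $V$ of $\OO(G)$ is \emph{admissible} if it is a finite-dimensional $G$-submodule, contains $V_G$, and satisfies
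\begin{equation}\label{eq_delta}
\delta f\in V_L\otimes_L L[t_2]+L[t_1]\otimes_L V_L\qquad\text{for all }f\in V.
\end{equation}
A numerical semigroup $\Gamma$ is \emph{admissible} if, whenever $n+1\notin\Gamma$ and $\binom nm\neq0$ in $k$, we have $m+1\notin\Gamma$.
\end{definition}

Let $\widehat G$ be the regular completion of $G$ and $\infty$ its point at infinity. For an admissible $V$, we shall see that there is a projective curve $C(V)=G\cup\{\infty\}$ with normalization $\widehat G$ and local ring
\begin{equation}\label{eq_local_ring}
\OO_{C(V),\infty}=\{\phi\in\OO_{\widehat G,\infty}\mid \Res_{t=\infty}(\phi f\,dt)=0\text{ for all }f\in V\},
\end{equation}
and that $G$ acts on it. We denote by $C(X,V)$ its twist by a $G$-torsor $X$. For a numerical semigroup $\Gamma$, we denote by $C_\Gamma$ the monomial curve $\Spec k[t]\cup\Spec k[t^{-\gamma},\gamma\in\Gamma]$.

\begin{theorem}\label{th_main}
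Let $k$ be any field and $G$ a smooth connected algebraic group acting on a curve $C$. The action is faithful with a dense orbit if and only if $(C,G)$ is isomorphic to one of the following pairs, with the natural action:
\begin{enumerate}
\item (homogeneous curves) a smooth projective conic with $G=\Autgp C$; the affine line with $G=\G_{a,k}\rtimes\G_{m,k}$; a torsor under a form $G$ of $\G_{a,k}$ or $\G_{m,k}$; a smooth projective curve of genus $1$ with $G=\Autgp C^\circ$;
\item (non-homogeneous curves, $G$ a torus)
\begin{enumerate}
\item $G=\G_{m,k}$ and, for some numerical semigroups $\Gamma$ and $\Gamma'$, the curve $C$ is $\Spec k[t^\Gamma]$, or $\Spec k[t^\Gamma]\cup\Spec k[t^{-\Gamma'}]$, or the latter with its two fixed points pinched onto one rational point;
\item $G$ is the centralizer of a separable point of degree $2$ on a smooth projective conic, and $C$ is obtained from the conic by the Galois-twisted version of one of the two projective constructions of (a), with $\Gamma=\Gamma'$;
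\end{enumerate}
\item (non-homogeneous curves, $G$ unipotent) $G$ is a form of $\G_{a,k}$ and $C=C(X,V)$, for a $G$-torsor $X$ and an admissible subspace $V$ of $\OO(G)$;
\item (non-homogeneous curves, $G$ of dimension $2$) $G=\G_{a,k}\rtimes\G_{m,k}$ and $C=C_\Gamma$, for an admissible numerical semigroup $\Gamma$.
\end{enumerate}
In case 3 the curve has genus $\dim V$, and $C(X,V)\simeq C(X',V')$ as $G$-curves if and only if $X\simeq X'$ as torsors and $V=V'$. In case 4 the semigroup is determined by the curve.
\end{theorem}

Cases 1 and 2 are Laurent's, and so are cases 3 and 4 in characteristic zero. The condition on $\Gamma$ in case 4 is equivalent to the criterion of Hilario and Schr\"oer. The main new point is case 3. Its parameters are read off from an equation of $G$, with no need to compute $\widehat G$ first. In fact $\widehat G=C(V_G)$, and we obtain formulas for the genus of $\widehat G$ and for its residue field at infinity (Theorem \ref{th_regular}). For this genus, Rapha\"el Achet gave in \cite[\S1.4]{ACH} an upper bound and determined when it is attained.

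For $G=\G_{a,k}$, every curve has a unique normal form. It consists of an admissible semigroup $\Gamma$ and a rational point of an affine scheme $M_\Gamma$, defined by an explicit triangular system of equations (Proposition \ref{prop_normal_form}).

\bigskip
One would like to solve these equations once and for all and obtain a list like Popov's. The next theorem says that this can be done in small genus and cannot be done in general.

\begin{theorem}\label{th_families}
We assume that $k$ has characteristic $p>0$.
\begin{enumerate}
\item Popov's curve is the only projective curve of genus $g$ with a faithful action of $\G_{a,k}$ if and only if $p>2g-2$. For $g\le p$, all such curves are listed, with free parameters, in Corollary \ref{cor_small}.
\item Let $G$ be a form of $\G_{a,k}$ and $X$ a $G$-torsor. The curves $C(X,V)$ of genus $g$ correspond to the $k$-rational points of a projective scheme $M_g(G)$. There are constants $c_1,c_2>0$, depending only on $p$, such that for all large $g$
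$$c_1\frac{g^2}{\log g}\le\dim M_g(G)\le c_2\frac{g^2}{\log g}.$$
\item Every affine scheme $Y$ of finite type over $\F_p$ is a retract of an open subscheme of some $M_\Gamma$. For a suitable $\Gamma$, the $\G_{a,\kb}$-curves with semigroup $\Gamma$ are not exhausted, up to isomorphism, by finitely many families parameterized by open subsets of affine spaces.
\end{enumerate}
\end{theorem}

The description of a singular curve by its regular differentials goes back to Maxwell Rosenlicht (see \cite[Ch.~IV]{SER}); Joan Elias studies the same duality for subalgebras of a power series ring in \cite{ELI}. Moduli of such subalgebras, without a group action, were constructed by Shihoko Ishii \cite{ISH} and Eloise Hamilton \cite{HAM}. The lower bound in assertion 2 adapts an idea of Anthony Iarrobino \cite{IAR}. Assertion 3 is a form of Murphy's law \cite{VAK}, up to retraction as in the work of Joachim Jelisiejew \cite{JEL}. Its proof uses the von Staudt constructions which underlie Mn\"ev's theorem \cite{MNE}. We do not address the other problem raised in \cite{LAU}, which asks for the automorphism group schemes of these curves.

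\paragraph*{Notations and conventions.} We write $\kb$ and $k_s$ for an algebraic and a separable closure of $k$, and a subscript for extension of scalars. Curves are separated, of finite type, geometrically integral and of dimension $1$. The genus of a projective curve $C$ is $\dim H^1(C,\OO_C)$. A numerical semigroup is a submonoid of $\N$ with finite complement; the elements of this complement are its gaps.

For a ring $R$, the module of polynomials of degree less than $n$ is denoted by $R[t]_{<n}$. The operators $\partial^{(j)}$ are defined by $f(t+\tau)=\sum_j\tau^j\partial^{(j)}f$. A submodule of $R[t]$ is \emph{invariant} if it is stable under all of them. In characteristic $p$ it is enough to consider the operators $\partial_i=\partial^{(p^i)}$. By Lucas's theorem, $\partial_it^a=a_it^{a-p^i}$, where $a=\sum a_ip^i$ is the expansion of $a$ in base $p$.

\section{Regular almost homogeneous curves}

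In this section $G$ is a form of $\G_{a,k}$, and $L$, $t$, $\beta_i$, $h_i$ are as in the introduction. The field $L$ exists by \cite{RUS}. The scaling of $t$ is possible because the invariant differentials on $G$ form a line over $k$. We set $u=1/t$ and $B=\OO(\widehat G\setminus\{0\})$.

\subsection{The residue pairing}

\begin{lemma}\label{lemma_setting}
\begin{enumerate}[label=\roman*)]
\item The functions $h_1,\ldots,h_r$ are regular on $G$ and satisfy $h_i(-a)=-h_i(a)$.
\item The complement of $G$ in $\widehat G$ is a single point $\infty$. We have $B=k(G)\cap L[u]$, and the ideal of $\infty$ in $B$ is $\m=B\cap uL[u]$.
\item For every $N\ge0$, the space $(\m^N)_L$ contains $u^{N'}L[u]$ for some $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The function $1/t$ is odd and lies in $\OO(G\setminus\{0\})_L$, so every $h_i$ is odd and regular away from $0$. Since $dt$ is defined over $k$, there is a local parameter $z\in k(G)$ at $0$ with $dz=dt$ at $0$. Then $1/t-1/z$ lies in $\OO_{G,0}\otimes L$. Its component along $\beta_i$ is $h_i$, for $i\ge1$.

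ii) The normalization of $\widehat G_L$ is $\PP^1_L$, and the finite morphism $\PP^1_L\to\widehat G$ is bijective. As $\widehat G$ is normal, an element of $k(G)$ is regular, or vanishes, at a point of $\widehat G$ if and only if it does so at the point of $\PP^1_L$ above it.

iii) The finite extension $B_L\subseteq L[u]$ is an isomorphism away from $u=0$. Hence $B_L$ contains $u^cL[u]$ for some $c$, and $\m^NL[u]=u^dL[u]$ for some $d$. Thus $(\m^N)_L=\m^NB_L$ contains $u^{c+d}L[u]$.
\end{proof}

We pair $L[u]$ with $L[t]$ by
$$\langle\phi,f\rangle=\Res_{t=0}(\phi f\,dt)=-\Res_{t=\infty}(\phi f\,dt).$$
So $\langle1,f\rangle=0$, and $\langle u^{i+1},t^j\rangle$ equals $1$ if $i=j$ and $0$ otherwise. On $B\times\OO(G)$ the pairing takes its values in $k$, because it is the residue of a differential defined over $k$ at a smooth rational point. For a subspace $A$ of $B$, we write $A^\perp$ for its orthogonal in $\OO(G)$. We say that $A$ is \emph{open} if it contains $1$ and a power of $\m$.

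\begin{lemma}\label{lemma_duality}
The map $A\mapsto V=A^\perp$ is a bijection from the open subspaces of $B$ onto the finite-dimensional subspaces of $\OO(G)$ containing $B^\perp$. The spaces $A_L\subseteq L[u]$ and $V_L\subseteq L[t]$ are the orthogonals of each other, and $\dim_kV=\dim_LL[u]/A_L$.
\end{lemma}

\begin{proof}
Orthogonality is a bijection between the subspaces of $L[u]$ which contain $1$ and some $u^NL[u]$, and the finite-dimensional subspaces of $L[t]$. It turns codimension into dimension. Moreover, orthogonals for the pairing $B\times\OO(G)\to k$ commute with the extension $L/k$. With Lemma \ref{lemma_setting} iii), this proves the last sentence and the injectivity.

Let $V$ be a finite-dimensional subspace containing $B^\perp$. The orthogonal of $V_L$ in $L[u]$ is contained in the orthogonal of $(B^\perp)_L$, which is $B_L$. So it equals $A_L$, where $A$ is the orthogonal of $V$ in $B$. The subspace $A$ is open since $\m^N\subseteq u^NL[u]$. We get $(A^\perp)_L=V_L$, whence $A^\perp=V$.
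\end{proof}

\subsection{The regular completion of a form of the additive group}

\begin{theorem}\label{th_regular}
We have $B^\perp=V_G$ and $\m^\perp=V_G+\Vect(h_1,\ldots,h_r)$. The curve $\widehat G$ has genus $\dim V_G$, and its residue field at infinity is the subfield
$$\kappa(\infty)=k\oplus\Big\{\sum_{i=1}^r\lambda(h_i)\beta_i\ \Big|\ \lambda:\OO(G)\to k\text{ linear},\ \lambda(V_G)=0\Big\}$$
of $L$. In particular $V_G$ depends only on $G$.
\end{theorem}

\begin{proof}
Let $D$ be the space of linear forms on $\OO(G)$ which vanish on a power of the ideal of $0$. By Krull's intersection theorem, every linear form on a finite-dimensional subspace of $\OO(G)$ extends to an element of $D$. For $\xi\in D$, extended $L$-linearly, set
$$\phi_\xi=\sum_{j\ge0}\xi(t^j)u^{j+1}\in uL[u].$$
An element $\phi$ of $B$ defines $\xi=\langle\phi,\cdot\rangle\in D$, and then $\phi=\phi_\xi+\phi(\infty)$. We determine which pairs $(\xi,\phi(\infty))$ occur.

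A form $\xi\in D$ is supported on an infinitesimal neighborhood of $0$. So for a rational function $h$ we can define a rational function $\xi*h$ by
$$(\xi*h)(a)=\xi\big(b\mapsto h(a-b)\big).$$
This operation is $L$-linear and preserves $k(G)$. The expansion $1/(t_1-t_2)=\sum_jt_2^j/t_1^{j+1}$ gives
$$\phi_\xi=\xi*\frac1t=\xi*h_0+\sum_{i=1}^r\beta_i\,(\xi*h_i).$$
Let $c=c_0+\sum c_i\beta_i\in L$. By Lemma \ref{lemma_setting} ii), the function $\phi_\xi+c$ belongs to $B$ if and only if $\xi*h_i=-c_i$ for all $i\ge1$. Since $h_i$ is odd, this means that
$$\xi\big(b\mapsto h_i(b-a)\big)=c_i\qquad\text{for all }a\in G(\kb)\text{ and }i\ge1.$$
The functions $b\mapsto h_i(b-a)-h_i(b)$ span $(V_G)_{\kb}$. Hence the condition is equivalent to $\xi(V_G)=0$ and $c_i=\xi(h_i)$ for $i\ge1$, with $c_0$ arbitrary.

This gives the formula for $\kappa(\infty)$. It also shows that the images of $B$ and $\m$ in $D$ are the annihilators of the finite-dimensional spaces $V_G$ and $V_G+\Vect(h_1,\ldots,h_r)$. The formulas for $B^\perp$ and $\m^\perp$ follow. Finally, the affine covering of $\widehat G$ by $G$ and $\Spec B$ gives
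$$H^1(\widehat G_L,\OO)=L[t,u]/(L[t]+B_L)\simeq L[u]/B_L,$$
which has dimension $\dim V_G$ by Lemma \ref{lemma_duality}.
\end{proof}

\begin{remark}
The functions $h_i$ are easy to compute. By \cite{RUS}, in characteristic $p$ the group $G$ has an equation $y^q=x+a_1x^p+\cdots+a_mx^{p^m}$, where $q$ is a power of $p$. We may take $L=k(a_1^{1/q},\ldots,a_m^{1/q})$ and define $t$ by $x=t^q$ and $y=t+\sum a_i^{1/q}t^{p^i}$. Raising the last relation to $p$-power exponents expresses $t^{q/p},\ldots,t^p,t$ successively in terms of $x$ and $y$. Then $1/t=t^{q-1}/x$.
\end{remark}

\begin{example}
Consider the group $y^4=x+ax^2+b^2x^4$ over $\F_2(a,b)$ from \cite[Ex.~3.23]{LAU}. The function $z=y^2+bx^2$ satisfies $z^2=x+ax^2$. We have $t^2=z+a^{1/2}x$ and $t=y+a^{1/4}t^2+b^{1/2}x$, so
$$\frac1t=\frac{yz}x+a^{1/4}\cdot1+a^{1/2}y+b^{1/2}z+(ab)^{1/2}x.$$
Since $x$, $y$, $z$ are additive, $V_G=k$. Hence $\widehat G$ has genus $1$ and $\kappa(\infty)=k(a^{1/2},b^{1/2})$. This is the field that Laurent found by normalizing a plane model.
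\end{example}

\section{Arbitrary curves}

We use two known results on actions of a smooth connected group $G$.
\begin{itemize}
\item An action on a regular curve extends to the regular completion, and $G$ acts trivially on the reduced complement \cite[Lemma 2.15]{LAU}.
\item Let $Z$ be a finite closed subscheme of a curve and $\Lambda$ a subalgebra of $\OO(Z)$. One can pinch $Z$ onto $\Spec\Lambda$ and obtain a new curve \cite[Th.~5.4]{FER}. If $G$ acts on the first curve, $Z$ is stable and $\Lambda$ is a submodule, then the action descends to the new curve \cite[Prop.~3.2 and Lemma 3.5]{LAU}.
\end{itemize}

\subsection{Curves under the action of a form of $\G_{a,k}$}

We keep the notations of the previous section. A \emph{completion} of $G$ is a curve containing $G$ as a strict open subscheme, taken up to isomorphisms which are the identity on $G$.

\begin{proposition}\label{prop_completions}
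The completions of $G$ to which the action by translations extends are the curves $C(V)$ given by \eqref{eq_local_ring}, with $V$ admissible. Distinct subspaces give distinct completions, and $C(V)$ is projective of genus $\dim V$.
\end{proposition}

\begin{proof}
Let $C$ be a completion. Its normalization is an open subscheme of $\widehat G$ strictly containing $G$, so it is $\widehat G$. Thus $C$ is projective and has one point $\infty$ outside $G$. It is determined by the subalgebra $A=\OO(C\setminus\{0\})$ of $B$, which contains the conductor and is therefore open. Conversely, an open subalgebra $A\supseteq\m^N$ arises from the curve obtained by pinching $\Spec B/\m^N$ onto $\Spec A/\m^N$. By Lemma \ref{lemma_duality} and Theorem \ref{th_regular}, open subspaces $A$ correspond to finite-dimensional subspaces $V\supseteq V_G$. We have to translate the two remaining conditions in terms of $V$.

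\medskip
The space $A$ is an algebra if and only if $A^+=A_L\cap uL[u]$ is stable under products. For $\phi,\psi\in uL[u]$ and $f\in L[t]$ we have
$$\langle\phi\psi,f\rangle=\langle\phi\otimes\psi,\delta f\rangle.$$
Indeed, for $\phi=u^{i+1}$, $\psi=u^{j+1}$ and $f=t^n$, both sides equal $1$ if $n=i+j+1$ and $0$ otherwise. The orthogonal of $A^+\otimes A^+$ in $L[t_1]\otimes L[t_2]$ is $V_L\otimes L[t_2]+L[t_1]\otimes V_L$. Since $A_L$ is the orthogonal of $V_L$, the space $A$ is an algebra if and only if \eqref{eq_delta} holds.

\medskip
Assume that this is the case, and let $C$ be the corresponding completion. As in the proof of Theorem \ref{th_regular}, its genus is $\dim L[u]/A_L=\dim V$. Write $\OO=\OO_{\widehat G,\infty}$. For large $N$ we have
$$\OO=B+\m^N\OO,\qquad\OO_{C,\infty}=A+\m^N\OO,$$
and $\Res_{t=\infty}(\phi f\,dt)=0$ for $\phi\in\m^N\OO$ and $f\in V$. It follows that $\OO_{C,\infty}\subseteq\OO$ and $V\subseteq\OO(G)$ are the orthogonals of each other for the residue at infinity. In particular \eqref{eq_local_ring} holds.

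All these constructions commute with the extension $k_s/k$, so to study the action we may assume $k=k_s$. Then $G(k)$ is dense in $G$. Its elements preserve $\OO$, $dt$ and the residue at infinity. Hence $G(k)$ preserves $\OO_{C,\infty}$ if and only if it preserves $V$, that is, if and only if $V$ is a $G$-submodule. This condition is necessary for the action to extend to $C$. If it holds, then $A/\m^N=\OO_{C,\infty}/\m^N\OO$ is a $G$-submodule of $\OO/\m^N\OO$, and the action on $\widehat G$ descends to $C$.
\end{proof}

Let $X$ be a $G$-torsor. Being smooth, it has a point over a finite Galois extension $K/k$, so it is defined by a Galois cocycle with values in $G(K)$. As $G$ is commutative, $G(K)$ acts on $C(V)_K$ by $G_K$-equivariant automorphisms. We can thus twist the projective curve $C(V)$ by this cocycle. The result is the $G$-curve $C(X,V)$, whose open orbit is $X$.

\begin{theorem}\label{th_forms}
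The non-homogeneous curves with a faithful action of $G$ are the curves $C(X,V)$, where $X$ is a $G$-torsor and $V$ is admissible. Two of them are isomorphic as $G$-curves if and only if their torsors are isomorphic and their subspaces are equal.
\end{theorem}

\begin{proof}
Let $C$ be such a curve. The group $G$ acts faithfully on the open orbit $X$. Since $G$ is commutative, all the isotropy subgroups in $X_{\kb}$ equal the kernel of the action, so $X$ is a torsor. Twist $C$ by the opposite of a cocycle defining $X$. We get a completion of $G$ to which the action extends, hence some $C(V)$. Twisting back gives $C\simeq C(X,V)$.

An isomorphism $C(X,V)\to C(X',V')$ of $G$-curves restricts to an isomorphism $X\to X'$. Over $k_s$ it gives an equivariant isomorphism $C(V)_{k_s}\to C(V')_{k_s}$, which is a translation on $G_{k_s}$. After composing with the opposite translation, Proposition \ref{prop_completions} yields $V=V'$. Conversely, cohomologous cocycles give isomorphic twists.
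\end{proof}

\begin{remark}
The regular completion of $X$ is $C(X,V_G)$, and Theorem \ref{th_regular} also gives its genus and residue field. The curve $C(X,V)$ is seminormal if and only if $A$ contains $\m$ \cite[Lemma 3.16]{LAU}, that is, if and only if $V\subseteq V_G+\Vect(h_1,\ldots,h_r)$. This locates the curves of \cite[Th.~1.1]{LAU} in the classification.
\end{remark}

\subsection{Normal forms under the action of $\G_{a,k}$}

We now take $G=\G_{a,k}$. All torsors are trivial, and the admissible subspaces are the finite-dimensional invariant subspaces of $k[t]$ satisfying \eqref{eq_delta}. The \emph{semigroup} of $C(V)$ is the set of orders at $u=0$ of the nonzero elements of its local ring at infinity.

Let $\Gamma$ be an admissible semigroup and $\Delta=\{n\ge0\mid n+1\notin\Gamma\}$. Consider polynomials
\begin{equation}\label{eq_basis}
f_n=t^n+\sum_{j<n,\ j\notin\Delta}c_{n,j}t^j\qquad(n\in\Delta).
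\end{equation}
Let $\rho$ be the linear map defined by $\rho(t^j)=t^j$ for $j\notin\Delta$ and $\rho(t^n)=t^n-f_n$ for $n\in\Delta$. Its kernel is spanned by the $f_n$. We define $M_\Gamma$ as the affine scheme over the prime field with coordinates $c_{n,j}$ and equations
\begin{equation}\label{eq_MGamma}
\rho(\partial^{(i)}f_n)=0,\qquad(\rho\otimes\rho)(\delta f_n)=0\qquad(n\in\Delta,\ 1\le i\le n).
\end{equation}
Its points over a ring $R$ are the invariant submodules of $R[t]$ which satisfy the analogue of \eqref{eq_delta} and have a basis of monic polynomials with distinct degrees, whose set of degrees is $\Delta$.

The system \eqref{eq_MGamma} is triangular. The polynomials $\partial^{(i)}f_n$ and $\delta f_n$ have degree less than $n$ in each variable. So, once the $f_{n'}$ with $n'<n$ are chosen, the equations of index $n$ form an inhomogeneous \emph{linear} system in the coefficients of $f_n$.

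\begin{proposition}\label{prop_normal_form}
\begin{enumerate}[label=\roman*)]
\item Let $V$ be admissible of dimension $g$. The gaps of the semigroup of $C(V)$ are the integers $1+\deg f$, for $0\ne f\in V$. This semigroup is admissible, and $\deg f\le2g-2$.
\item Let $\Gamma$ be an admissible semigroup. The projective $\G_{a,k}$-curves with semigroup $\Gamma$ correspond bijectively to the points of $M_\Gamma(k)$. The origin belongs to $M_\Gamma(k)$ and corresponds to $C_\Gamma$.
\item Two such curves are isomorphic as abstract curves if and only if their coordinates are related by $c'_{n,j}=\lambda^{n-j}c_{n,j}$ for some $\lambda\in k^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) If $\phi$ has order $n+1$ and $f$ has degree $n$, then $\Res_{t=\infty}(\phi f\,dt)\neq0$. So the $g$ integers $1+\deg f$ are gaps. There are no others, since the number of gaps is $\dim k[u]/A=g$. If $f$ has degree $n$ and $\binom nm\ne0$, then $\partial^{(n-m)}f\in V$ has degree $m$. Hence the semigroup is admissible. If $F$ is a gap, then for each $0\le i\le F$ one of $i$ and $F-i$ is a gap, so $F\le2g-1$.

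ii) By i), the subspace $V$ has a unique basis of the form \eqref{eq_basis}, and \eqref{eq_MGamma} expresses that $V$ is admissible. The space $\Vect(t^n,n\in\Delta)$ is invariant because $\Gamma$ is admissible, and its orthogonal is the algebra $k[u^\gamma,\gamma\in\Gamma]$.

iii) We may assume $g\ge1$, so that $\infty$ is the only singular point. An isomorphism is then a map $t\mapsto\lambda t+a$ which matches the local rings at infinity. Equivalently, it matches the two subspaces. These are stable under translations, so only the homothety matters.
\end{proof}

Condition \eqref{eq_delta} is automatic in a useful range.

\begin{lemma}\label{lemma_automatic}
Let $R$ be a ring and $V$ a module with $R[t]_{<N}\subseteq V\subseteq R[t]_{<2N+1}$. Then $V$ satisfies the analogue of \eqref{eq_delta}.
\end{lemma}

\begin{proof}
For $f\in V$, every monomial $t_1^it_2^j$ of $\delta f$ has $i+j<2N$. So $i<N$ or $j<N$.
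\end{proof}

\subsection{Classification of almost homogeneous curves}

\begin{proof}[Proof of Theorem \ref{th_main}]
The group acts faithfully with a dense orbit in each listed case, by \cite{LAU} and the results above; for case 4, see the last paragraph of this proof. Conversely, suppose that the action is faithful with a dense orbit. By \cite[Lemma 2.3]{LAU} there is an open orbit $X$, and $G$ acts faithfully on it. By \cite[Th.~2.19]{LAU}, the pair $(X,G)$ is in the list of case 1. Suppose $C\ne X$. Then $X$ is not projective, so $G$ is a form of $\G_{m,k}$, a form of $\G_{a,k}$, or $\G_{a,k}\rtimes\G_{m,k}$. The first possibility gives case 2 by \cite[Th.~4.5 and 4.6]{LAU}. The second gives case 3 by Theorem \ref{th_forms}.

In the third, $X=\A^1_k$ and $C=C(V)$ for the action of the subgroup $\G_{a,k}$. The last paragraph of the proof of Proposition \ref{prop_completions} applies to all affine transformations, since they multiply $dt$ by a constant. It shows that $\G_{a,k}\rtimes\G_{m,k}$ acts on $C(V)$ if and only if $V_{k_s}$ is stable under homotheties. This means that $V$ is spanned by monomials. By Proposition \ref{prop_normal_form}, the curves obtained are exactly the $C_\Gamma$ with $\Gamma$ admissible, and $\Gamma$ is the semigroup of $C_\Gamma$.
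\end{proof}

In characteristic zero the only invariant subspace of dimension $g$ is $k[t]_{<g}$, and it gives Popov's curve. The following corollary is assertion 1 of Theorem \ref{th_families}.

\begin{corollary}\label{cor_small}
We assume that $k$ has characteristic $p>0$. For $g\le p$, the admissible subspaces of $k[t]$ of dimension $g$ are, without repetition, $k[t]_{<g}$ and the spaces
$$k[t]_{<g-n}\oplus\Vect(f,f',\ldots,f^{(n-1)}),\qquad f=t^{p+n-1}+\sum_{j=0}^{n-1}c_jt^{g-n+j},$$
where $1\le n\le(2g+1-p)/3$ and $c_0,\ldots,c_{n-1}\in k$ are arbitrary. For any $g$, the space $k[t]_{<g}$ is the only admissible subspace of dimension $g$ if and only if $p>2g-2$.
\end{corollary}

\begin{proof}
Let $V$ be admissible of dimension $g\le p$. Its degrees are less than $2p$. By Proposition \ref{prop_normal_form} and Lucas's theorem, they form a set $\{0,\ldots,m-1\}\cup\{p,\ldots,p+n-1\}$ with $n\le m$ and $m+n=g$. If $n=0$ then $V=k[t]_{<g}$.

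Suppose $n\ge1$, so that $m<p$. The semigroup contains all the integers from $m+1$ to $p$, hence all those from $2m+2$ to $2p$. Since $p+n\le2p$ is a gap, we get $p+n\le2m+1$, that is, $3n\le2g+1-p$. The last element of the basis \eqref{eq_basis} is $f=t^{p+n-1}+e$, with $e\in\Vect(t^m,\ldots,t^{p-1})$. The polynomial $f^{(n)}=e^{(n)}$ lies in $V$ and has degree less than $p$, hence less than $m$. So $\deg e<m+n$. The polynomials $f,\ldots,f^{(n-1)}$ have degrees $p+n-1,\ldots,p$, so $V$ has the stated form.

Conversely, take $n$ and $f$ as in the statement and set $m=g-n$. Then $m<p$ and $p+n\le2m+1$, so $n\le m$. The space is invariant because
$$f(t+\tau)=\sum_{j<p}\frac{\tau^j}{j!}f^{(j)}(t)+\tau^p(t+\tau)^{n-1}$$
and $f^{(n)}\in k[t]_{<m}$. It satisfies \eqref{eq_delta} by Lemma \ref{lemma_automatic} with $N=m$.

\medskip
This proves the last assertion for $g\le p$. For $g>p$ we have $p\le2g-2$, and we must exhibit a second admissible subspace. If $g\not\equiv1\pmod p$, let $j$ be the least multiple of $p$ with $j\ge g$. Then $j-p\le g-2$ and $j\le2g-2$, so $k[t]_{<g-1}\oplus kt^j$ is admissible by Lemma \ref{lemma_automatic}. If $g=lp+1$, take the invariant subspace $k[t]_{<lp-1}\oplus\Vect(t^{lp},t^{lp+p})$. Its orthogonal is spanned by the $u^\gamma$ with $\gamma\notin\{1,\ldots,lp-1,lp+1,lp+p+1\}$. A sum of two such positive exponents is $2lp$ or at least $2lp+2$, so the orthogonal is an algebra.
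\end{proof}

\section{Families of almost homogeneous curves}

In this section $k$ has characteristic $p>0$.

\subsection{The number of moduli}

Let $G$ be a form of $\G_{a,k}$. Choose a finite-dimensional subspace $F$ of $\OO(G)$ such that $F_L$ contains $L[t]_{<2g-1}$. If $V$ is admissible of dimension $g$, then $V_L$ is admissible for $\G_{a,L}$, so $V\subseteq F$ by Proposition \ref{prop_normal_form}. The conditions of Definition \ref{def_admissible} define a closed subset of the Grassmannian $\Gr(g,F)_L$. The latter is homeomorphic to $\Gr(g,F)$, as $L/k$ is purely inseparable. We let $M_g(G)$ be the corresponding reduced closed subscheme of $\Gr(g,F)$.

The $k$-points of $M_g(G)$ are the admissible subspaces of $\OO(G)$ of dimension $g$. Its $\kb$-points are the subspaces of $\kb[t]$ of dimension $g$ which are admissible for $\G_{a,\kb}$ and contain $V_G$. Assertion 2 of Theorem \ref{th_families} follows from Propositions \ref{prop_lower} and \ref{prop_upper} below.

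\begin{proposition}\label{prop_lower}
There is $c_1>0$, depending only on $p$, such that $\dim M_g(G)\ge c_1g^2/\log g$ for all large $g$.
\end{proposition}

\begin{proof}
Let $q=p^n$ satisfy $4q\le g<4pq$; we assume $n\ge1$. The sum of the digits of a uniformly chosen integer $0\le a<q$ has variance at most $np^2/4$. By Chebyshev's inequality, three quarters of these integers have their digit sum in an interval containing at most $3p\sqrt n$ integers. So some value $s$ of the digit sum is taken $\ell\ge q/(4p\sqrt n)$ times.

Consider the subspaces $U$ of $\kb[t]_{<q}$ which are the sum of the span of the monomials of digit sum less than $s$, and of a subspace of dimension $\lfloor\ell/2\rfloor$ in the span of the monomials of digit sum $s$. They are invariant, since each $\partial_i$ lowers the digit sum. They have a common dimension $d\le q$ and form a Grassmannian of dimension $\lfloor\ell^2/4\rfloor$.

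Write $g=mq+e$ with $d\le e<d+q$. Then $mq\ge g/2$ and $m\ge2$. For invariant subspaces $U_2\subseteq U_1\subseteq\kb[t]_{<q}$ with $\dim U_1+\dim U_2=e$, set
$$V=\kb[t]_{<mq}\oplus t^{mq}U_1\oplus t^{(m+1)q}U_2.$$
This space has dimension $g$, and it is invariant because $t^q$ is additive. It satisfies \eqref{eq_delta} by Lemma \ref{lemma_automatic}, and it contains $V_G$ if $g$ is large. So the projective scheme of such pairs, with fixed dimensions, maps injectively to $M_g(G)_{\kb}$.

If $e\le2d$, every $U$ occurs as $U_1$, with $U_2=U\cap\kb[t]_{<j}$ for a suitable $j$. If $e>2d$, every $U$ occurs as $U_2$, with $U_1=U+\kb[t]_{<j}$ for a suitable $j$. In both cases $\dim M_g(G)\ge\lfloor\ell^2/4\rfloor$, and $\ell^2\ge q^2/(16p^2n)$ gives the result.
\end{proof}

For the upper bound we need a counting lemma. It rests on the classical estimate for the edge boundary of a monotone subset of a cube. Let $q=p^n$ with $n\ge1$. A subset $\Delta$ of $\{0,\ldots,q-1\}$ is a \emph{staircase} if $a\in\Delta$ and $a_i>0$ imply $a-p^i\in\Delta$. For $a\in\Delta$ we set
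$$\up(a)=\{0\le i<n\mid a_i<p-1\text{ and }a+p^i\in\Delta\}.$$

\begin{lemma}\label{lemma_staircase}
At most $24q/\sqrt n$ elements $a$ of a staircase satisfy $|\up(a)|<n/4$.
\end{lemma}

\begin{proof}
Let $z(a)$ and $m(a)$ be the numbers of digits $a_0,\ldots,a_{n-1}$ equal to $0$ and to $p-1$. Counting in two ways the pairs of elements of $\Delta$ which differ by $1$ in a single digit, we get $\sum_{a\in\Delta}|\up(a)|=\sum_{a\in\Delta}(n-z(a))$. For uniformly chosen $a<q$, the variable $z(a)-m(a)$ has mean $0$ and variance $2n/p\le n$. Therefore
$$\sum_{a\in\Delta}\big(n-m(a)-|\up(a)|\big)=\sum_{a\in\Delta}\big(z(a)-m(a)\big)\le q\sqrt n.$$
The terms on the left are nonnegative. They exceed $n/8$ when $|\up(a)|<n/4$ and $m(a)<5n/8$, so there are at most $8q/\sqrt n$ such elements. Finally $m(a)$ has mean at most $n/2$ and variance at most $n/4$. So at most $16q/n$ integers satisfy $m(a)\ge5n/8$.
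\end{proof}

\begin{proposition}\label{prop_upper}
There is $c_2>0$, depending only on $p$, such that $\dim M_g(G)\le c_2g^2/\log g$ for all $g\ge2$.
\end{proposition}

\begin{proof}
Let $q=p^n$ be the least power of $p$ exceeding $2g-2$, and $P=\kb[t]_{<q}$. Let $H$ be the projective scheme of $g$-dimensional subspaces of $P$ stable under $\partial_0,\ldots,\partial_{n-1}$. It contains $M_g(G)(\kb)$, so it suffices to bound $\dim H$.

In the basis $e_a=t^a/\prod_ia_i!$, the operator $\partial_i$ sends $e_a$ to $e_{a-p^i}$ if $a_i>0$, and to $0$ otherwise. The torus $\G_m^n$ acts on $P$ with weight $(a_0,\ldots,a_{n-1})$ on $e_a$. It rescales each $\partial_i$, so it acts on $H$. By Borel's fixed point theorem, every irreducible component of $H$ contains a point $V=\Vect(e_a,a\in\Delta)$, where $\Delta$ is a staircase.

The tangent space of $H$ at $V$ consists of the linear maps $\theta:V\to P/V$ commuting with the $\partial_i$. Write $\theta(e_a)=\sum_{b\notin\Delta}\theta_{ab}e_b$. For $b\notin\Delta$, set $\down(b)=\{i\mid b_i>0\text{ and }b-p^i\notin\Delta\}$. The coordinate $\theta_{ab}$ vanishes in each of the following cases.
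\begin{itemize}
\item There is $i\in\up(a)$ with $b_i=p-1$. Indeed $\theta(e_a)=\partial_i\theta(e_{a+p^i})$, and the image of $\partial_i$ does not involve $e_b$.
\item There is $i\in\down(b)$ with $a_i=0$. Indeed $\theta_{ab}$ is the coefficient of $e_{b-p^i}$ in $\partial_i\theta(e_a)=0$.
\end{itemize}
Among the pairs $(a,b)$ with $|\up(a)|\ge n/4$, at most $q^2(1-1/p)^{n/4}$ escape the first case. The same bound holds for the pairs with $|\down(b)|\ge n/4$ and the second case. To count the other pairs, apply Lemma \ref{lemma_staircase} to $\Delta$ and to the staircase $\{q-1-b\mid b\notin\Delta\}$. We obtain
$$\dim H\le\frac{576\,q^2}n+2q^2\Big(1-\frac1p\Big)^{n/4}.$$
Since $g\le q\le2pg$, the result follows.
\end{proof}

\subsection{Universality}

We finally prove assertion 3 of Theorem \ref{th_families}. The idea is to store a plane configuration of points and lines in an admissible subspace.

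Let $R$ be an $\F_p$-algebra. Let $E_R\subseteq R[t]$ be the module with basis $e_1=t$, $e_2=t^p$, $e_3=t^{p^2}$. We consider four types of submodules of $E_R$:
\begin{center}
\begin{tabular}{lll}
type & monic basis & degrees\\ \hline
point $(x,y)$ & $e_3+xe_2+ye_1$ & $p^2$\\
direction of slope $s$ & $e_2+se_1$ & $p$\\
line $y=sx+c$ & $e_2+se_1,\ e_3+ce_1$ & $p,\ p^2$\\
vertical $x=c$ & $e_1,\ e_3+ce_2$ & $1,\ p^2$
\end{tabular}
\end{center}
A submodule has a given type exactly when it has a monic basis with the indicated degrees. Inclusion of submodules expresses that a point lies on a line, that a point lies on a vertical, or that a line has a given direction.

A \emph{diagram} is a finite set $\{1,\ldots,n\}$ of objects, each with a type, together with a set $J$ of pairs $(i,j)$ of one of these three kinds. A \emph{realization} over $R$ is a family $(U_i)$ of submodules of the prescribed types such that $U_i\subseteq U_j$ for $(i,j)\in J$. Realizations form an affine scheme $Z$ of finite type over $\F_p$. The group $T$ of coordinate changes
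$$(x,y)\mapsto(\lambda x+\mu,\ \nu y+\sigma x+\tau),\qquad\lambda,\nu\in R^\times,$$
preserves types and incidences, so it acts on $Z$. The substitutions $t\mapsto\lambda t$ act on $Z$ through $T$.

\begin{lemma}\label{lemma_Staudt}
For every affine scheme $Y$ of finite type over $\F_p$, there is a diagram such that $Z$ has a $T$-stable open subscheme equivariantly isomorphic to $T\times Y$.
\end{lemma}

\begin{proof}
After adding variables for intermediate sums and products, $Y$ is defined in variables $z_0,\ldots,z_l$ by $z_0=0$, $z_1=1$ and equations of the form $z_az_b+z_c=z_d$. We take the following objects and incidences:
\begin{itemize}
\item a direction $D$, a line $\Lambda$, and points $P_0,\ldots,P_l$ on $\Lambda$;
\item for each $a$, a vertical $v_a$ through $P_a$, and a line $\ell_a$ through $P_a$ with direction $D$;
\item for each $a$, a point $P'_a$ on $\ell_a$ and $v_0$, a point $P''_a$ on $\ell_a$ and $v_1$, a line through $P_0$ and $P''_a$, and the direction $D_a$ of this line;
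\item for each equation $z_az_b+z_c=z_d$, a line through $P'_c$ with direction $D_a$, and a point lying on this line, on $v_b$ and on $\ell_d$.
\end{itemize}
Write $P_a=(x_a,y_a)$ and let $s$ be the slope of $D$. Consider the open subscheme of $Z$ where $x_1-x_0$ and $y_1-y_0-s(x_1-x_0)$ are invertible. There, a unique element of $T$ brings a realization to the position $P_0=(0,0)$, $P_1=(1,1)$, $s=0$. In this position $P_a=(z_a,z_a)$ for some $z_a\in R$. Then $P'_a=(0,z_a)$, $P''_a=(1,z_a)$, and $D_a$ has slope $z_a$. All the objects are determined by the $z_a$, and the last incidences say exactly that $z_az_b+z_c=z_d$.
\end{proof}

\begin{lemma}\label{lemma_retract}
For every diagram there are an admissible semigroup $\Gamma$ and morphisms $\iota:Z\to M_\Gamma$ and $\pi:M_\Gamma\to Z$ such that $\pi\circ\iota$ is the identity and $\pi$ commutes with the substitutions $t\mapsto\lambda t$.
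\end{lemma}

\begin{proof}
Set $q=p^3$, $w_i=t^{qp^{i-1}}$ for $1\le i\le n$, and $N=qp^n$. To a realization $(U_i)$ over $R$ we attach
$$W=(R\oplus E_R)\oplus\bigoplus_{i=1}^nw_i(R\oplus U_i)\oplus\bigoplus_{(i,j)\in J}w_iw_j(R\oplus U_i),\qquad V=R[t]_{<N}\oplus t^NW.$$
The $w_i$ and the elements of $E_R$ are additive polynomials, and $U_i\subseteq U_j$ for $(i,j)\in J$. So $W$ is invariant. As $W\subseteq R[t]_{<N}$ and $t^N$ is additive, $V$ is invariant too. It satisfies \eqref{eq_delta} by Lemma \ref{lemma_automatic}. It has a monic basis whose set of degrees $\Delta$ depends only on the diagram.

Setting all coordinates equal to $0$ gives a realization over $\F_p$. So, by Proposition \ref{prop_normal_form}, the set $\Gamma=\N\setminus(\Delta+1)$ is an admissible semigroup. We have defined $\iota$.

\medskip
Conversely, let $V$ be any point of $M_\Gamma(R)$. For $m\ge0$, let $V[m]\subseteq R[t]_{<q}$ be the set of the top coefficients $f_m$ of the elements
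$$f_0+t^qf_1+\cdots+t^{qm}f_m\in V,\qquad\deg f_l<q.$$
The basis \eqref{eq_basis} provides a monic basis of $V[m]$ with set of degrees $\{d<q\mid qm+d\in\Delta\}$. In particular the formation of $V[m]$ commutes with base change.

Set $m_i=p^n+p^{i-1}$, and $m_{ij}=p^n+p^{i-1}+p^{j-1}$ for $(i,j)\in J$. For $\deg f<q$, the operator $\partial_{i+2}$ sends $t^{ql}f$ to $\binom l{p^{i-1}}t^{q(l-p^{i-1})}f$, and $\binom{m_{ij}}{p^{i-1}}=1$ in $\F_p$. Since $V$ is invariant, we get $V[m_{ij}]\subseteq V[m_j]$. In the same way $V[m_{ij}]\subseteq V[m_i]$. The last two modules have monic bases with the same degrees, so they are equal. Hence
$$V[m_i]\subseteq V[m_j]\qquad\text{for }(i,j)\in J.$$

Let $\pr:R[t]_{<q}\to E_R$ be the projection which kills the monomials other than $e_1,e_2,e_3$, and set $U_i=\pr(V[m_i])$. The degrees of the basis of $V[m_i]$ are $0$ and those prescribed by the type of $i$. So $U_i$ has this type, and $(U_i)$ is a realization. This defines $\pi$, and the two required properties are immediate from the construction.
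\end{proof}

\begin{proof}[Proof of assertion 3 of Theorem \ref{th_families}]
Take the diagram of Lemma \ref{lemma_Staudt} and the semigroup of Lemma \ref{lemma_retract}. Let $\Omega\subseteq M_\Gamma$ be the inverse image of $T\times Y$ by $\pi$. The composite $\Omega\to T\times Y\to Y$ has the section $y\mapsto\iota(1,y)$, so $Y$ is a retract of $\Omega$.

The open subscheme $\Omega$ is stable under the substitutions $t\mapsto\lambda t$, and the retraction is invariant under them. By Proposition \ref{prop_normal_form} iii), it induces a surjection from the isomorphism classes of curves in $\Omega(\kb)$ onto $Y(\kb)$.

Now let $Y$ be an elliptic curve minus its origin. Every rational map from an affine space to $Y_{\kb}$ is constant. So if $S$ is open in an affine space, the curves of a family $S\to(M_\Gamma)_{\kb}$ which lie in $\Omega$ all have the same image in $Y$. Since $Y(\kb)$ is infinite, finitely many such families cannot meet all the isomorphism classes.
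\end{proof}

\end{document}
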